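# An elementary proof of the classification of 2-geodesic transitive graphs of prime valency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Devillers, Jin, Li and Praeger classified the connected graphs of prime valency that are 2-geodesic transitive but not 2-arc transitive. Their first proof depends on the classification of finite simple groups, and their second on the theory of Zassenhaus groups. We give a short, self-contained proof that uses only counting, polynomials over $\mathbb F_p$ and $2\times2$ matrices. The deepest fact from group theory that it needs is Cauchy's theorem.

## 1. Introduction

Graphs are finite, simple and undirected. We write $\Gamma_i(v)$ for the set of vertices at distance $i$ from $v$, and $\Gamma(v)=\Gamma_1(v)$. An *$i$-geodesic* is a path $(v_0,\dots,v_i)$ whose ends are at distance $i$. An *arc* is a 1-geodesic, and a *2-arc* is a triple $(u,v,w)$ with $u\sim v\sim w$ and $u\ne w$.

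A connected non-complete graph is *2-geodesic transitive* if its automorphism group is transitive on arcs and on 2-geodesics. It is *2-arc transitive* if the group is transitive on arcs and on 2-arcs, and *geodesic transitive* if the group is transitive on $i$-geodesics for each $i$ up to the diameter.

A graph is an *antipodal double cover* of $K_n$ if the pairs of vertices at maximum distance partition the vertex set into $n$ pairs, and the edges between any two of these pairs form a perfect matching.

We prove the main result of [5] (Theorem 1.2 there), together with the existence statement that accompanies it.

**Theorem** (Devillers–Jin–Li–Praeger). *Let $p$ be a prime. A connected graph of valency $p$ that is 2-geodesic transitive but not 2-arc transitive exists if and only if $p\equiv1\pmod 4$. For each such $p$ the graph is unique up to isomorphism. It is a nonbipartite antipodal double cover of $K_{p+1}$, it is geodesic transitive, and its automorphism group is $\mathrm{PSL}(2,p)\times Z_2$.*

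### Previous proofs

The proof in [5] starts from Burnside's theorem on permutation groups of prime degree. It determines the vertex stabiliser and the intersection numbers. It then identifies the graph in the Godsil–Liebler–Praeger classification of antipodal distance transitive covers of complete graphs [7], which rests on the classification of finite simple groups.

The simplest proof that I know in the literature is the later one by the same authors [6]. It has the same first half, and replaces [7] by the following steps.

- A classification theorem for Zassenhaus groups shows that the group induced on antipodal pairs is $\mathrm{PSL}(2,p)$.
- The description of the central extensions of $\mathrm{PSL}(2,p)$ by $Z_2$ gives the full group.
- The subgroup structure of $\mathrm{PSL}(2,p)$ and $\mathrm{PGL}(2,p)$ shows that there is only one suitable coset graph.
- The classification of distance transitive graphs of valency 5 handles $p=5$.

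Both papers rely on Li [9] for the basic properties of the examples.

### What is new

The contribution here is the proof. It reconstructs the graph from one neighbourhood, so no abstract group has to be recognised. The same reconstruction gives the order of the automorphism group, and an explicit matrix group of that order finishes the argument.

None of the results listed above is assumed, including Burnside's theorem, and $p=5$ is not a separate case. The analysis of the stabiliser's action on $\Gamma_2(v)$ in [5, 6] is also unnecessary. The antipode of a vertex comes from the handshake lemma and a translation argument.

Several ingredients have precedents, although all are proved in full below.

- The Lemma in Section 2 is the case of Burnside's theorem that concerns graphs; see Alspach [1]. Its proof adapts the power-sum method of Müller [10].
- The count in Step 1 is a condensed form of the one in [5, Lemmas 5.1 and 5.3].
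- Once the diameter is known to be at least 3, the antipodal structure in Step 2 is a special case of a characterisation of Taylor graphs [2, Theorem 1.5.5]. That result was applied to related small-valency problems in [8, 11]. Prime valency allows a direct proof in a few lines.
- The reconstruction is the classical Taylor extension [3]. The model in Step 3 is the standard determinant description of the Taylor extension of a Paley graph; compare [2, 4].

## 2. Circulant graphs of prime order

**Lemma.** *Let $S=-S$ be a nonempty proper subset of $\mathbb F_p^*$. Let $X$ be the graph on $\mathbb F_p$ in which $x\sim y$ if and only if $x-y\in S$. Then every automorphism of $X$ has the form $x\mapsto hx+t$.*

*Proof.* The hypothesis forces $p$ to be odd. Passing to the complement of $X$ if necessary, assume that $|S|<p/2$. Put $\sigma_j=\sum_{s\in S}s^j$. Then $\sigma_1=0$, because $S=-S$. The sums $\sigma_1,\dots,\sigma_{|S|}$ do not all vanish, because the Vandermonde matrix $(s^j)_{s\in S,\,1\le j\le|S|}$ is invertible. So the least $r\geq 1$ with $\sigma_r\ne0$ satisfies $2\le r<p/2$.

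Identify functions $\mathbb F_p\to\mathbb F_p$ with polynomials of degree less than $p$, and consider the Laplacian of $X$:
$$Lf(x)=\sum_{s\in S}\bigl(f(x+s)-f(x)\bigr).$$
The polynomial $L(x^k)=\sum_{j=1}^k\binom kj\sigma_jx^{k-j}$ is zero for $k<r$, and has degree exactly $k-r$ for $r\le k<p$. Hence $\ker L$ consists of the polynomials of degree less than $r$.

Let $g$ be an automorphism of $X$, and let $n\ge1$ be its degree as a polynomial. Since $L(f\circ g)=(Lf)\circ g$, the function $x\mapsto g(x)^i$ lies in $\ker L$ for $1\le i<r$. Taking $i=1$ gives $n<r$. If $n\ge2$, take $i=\lceil r/n\rceil<r$. The polynomial $g(x)^i$ then has degree $in$, where
$$r\le in<r+n<p,$$
so it does not lie in $\ker L$. This contradiction shows that $n=1$. ∎

## 3. Proof of the Theorem

Let $Q$ be the group of nonzero squares in $\mathbb F_p$. For $p\equiv1\pmod4$, the *Paley graph* is the graph on $\mathbb F_p$ in which $x\sim y$ if and only if $x-y\in Q$.

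In Steps 1 and 2, $\Gamma$ is a connected graph of valency $p$ that is 2-geodesic transitive but not 2-arc transitive, $A=\operatorname{Aut}\Gamma$, and $v$ is any vertex. By transitivity, the numbers
$$b=|\Gamma(u)\cap\Gamma_2(v)|\quad(u\in\Gamma(v)),\qquad c=|\Gamma(v)\cap\Gamma(w)|\quad(w\in\Gamma_2(v))$$
do not depend on the vertices chosen. Counting the edges between $\Gamma(v)$ and $\Gamma_2(v)$ gives
$$pb=c\,|\Gamma_2(v)|.\tag{1}$$

### Step 1. The neighbourhood is a Paley graph, and $b=c$

The graph $\Gamma$ contains a 2-geodesic. It also contains a triangle, since otherwise every 2-arc would be a 2-geodesic and $\Gamma$ would be 2-arc transitive. As $\Gamma$ is vertex transitive, the graph $X$ induced on $\Gamma(v)$ is neither complete nor edgeless.

The group $G$ induced by $A_v$ on $\Gamma(v)$ is transitive, so it contains a $p$-cycle by Cauchy's theorem. Label $\Gamma(v)$ by $\mathbb F_p$ so that this cycle is $x\mapsto x+1$. Then $X$ is a graph as in the Lemma, for some set $S$. Since $G$ consists of affine maps and contains all translations,
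$$G=\{x\mapsto hx+t: h\in H,\ t\in\mathbb F_p\}$$
for some subgroup $H\le\mathbb F_p^*$.

The set $D=\mathbb F_p^*\setminus S=\Gamma(v)\cap\Gamma_2(0)$ has size $b$. The 2-geodesics $(0,v,d)$ with $d\in D$ are all equivalent under $A$, so $D$ is a single coset of $H$. Therefore $b=|H|$ is a proper divisor of $p-1$.

Fix $d\in D$. The neighbourhoods of $0$ and $d$ in $X$ are $S$ and $S+d$. They are different, because a nonempty set closed under adding $d$ is all of $\mathbb F_p$. Hence $c<p$, and (1) shows that $c$ divides $b$.

The sets $S$ and $S+d$ have size $p-1-b$ and lie in $\mathbb F_p\setminus\{0,d\}$. Since $v$ is also a common neighbour of $0$ and $d$,
$$b\ \ge\ c\ \ge\ 1+|S\cap(S+d)|\ \ge\ 1+2(p-1-b)-(p-2)\ =\ p+1-2b.\tag{2}$$
So the proper divisor $b$ of $p-1$ exceeds $(p-1)/3$, which forces $b=(p-1)/2$. Thus $H=Q$, and $S$ and $D$ are its two cosets. From $S=-S$ we get $-1\in Q$, that is, $p\equiv1\pmod4$. After multiplying the labels by a constant we may assume that $S=Q$. Then $X$ is the Paley graph and $d$ is a nonsquare.

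The equation $\alpha^2-\beta^2=d$ has $p-1$ solutions, one for each nonzero value of $\alpha-\beta$. In each solution $\alpha\beta\ne0$, because $d$ and $-d$ are nonsquares. So $(\alpha,\beta)\mapsto\alpha^2$ maps the solutions four-to-one onto $Q\cap(Q+d)$, and this set has size $b/2$. Now (2) gives $c>b/2$. Since $c$ divides $b$, we conclude, using (1), that
$$b=c=\frac{p-1}{2}\ge2,\qquad|\Gamma_2(v)|=p.$$

### Step 2. The neighbourhood determines the graph

The set $\Gamma_3(v)$ is nonempty, since otherwise $\Gamma$ would have an odd number $2p+1$ of vertices, all of odd valency. Take any $z\in\Gamma_3(v)$ and put $U=\Gamma(v)\cap\Gamma_2(z)$. This is a nonempty subset of $\mathbb F_p$. For $u\in U$ we have
$$\Gamma(u)\cap\Gamma(z)=\Gamma(u)\cap\Gamma_2(v),\tag{3}$$
because the left side is contained in the right side and their sizes are $c$ and $b$.

As $c\ge2$, some two distinct vertices $x,\,x+e\in\mathbb F_p$ have a common neighbour in $\Gamma_2(v)$. Every translation is induced by an element of $A_v$, so the same holds for $u$ and $u+e$, for every $u\in\mathbb F_p$. If $u\in U$, then by (3) this common neighbour is adjacent to $z$, and so $u+e\in U$. Hence $U=\mathbb F_p$.

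Now (3) gives $\Gamma_2(v)\subseteq\Gamma(z)$. Both sets have size $p$, so
$$\Gamma(z)=\Gamma_2(v)\quad\text{for every }z\in\Gamma_3(v).$$
It follows that $\Gamma_4(v)$ is empty. Also, $\Gamma_3(v)$ consists of a single vertex $v'$, since two distinct vertices with the same neighbourhood would give $c=p$. So, for every vertex $v$, the vertex set is the disjoint union
$$\{v\}\cup\Gamma(v)\cup\Gamma(v')\cup\{v'\}.$$

Thus $\Gamma$ has diameter 3, and its $2p+2$ vertices fall into $p+1$ antipodal pairs $\{x,x'\}$. Every vertex outside a pair is adjacent to exactly one member of that pair. For vertices $x,y$ in different pairs, this gives
$$x\sim y\iff x\not\sim y'\iff x'\sim y'\iff x'\not\sim y.\tag{4}$$

Hence $\Gamma$ is an antipodal double cover of $K_{p+1}$. It is nonbipartite because it contains a triangle. Every 3-geodesic has the form $(x,u,w,x')$, and automorphisms commute with $x\mapsto x'$. So transitivity on 2-geodesics implies transitivity on 3-geodesics, and $\Gamma$ is geodesic transitive.

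The set $B=\{v\}\cup\Gamma(v)$ contains exactly one vertex of each pair. By (4), the graph induced on $B$ determines all adjacencies of $\Gamma$. By Step 1, this induced graph is the Paley graph with one extra vertex joined to all the others. Therefore **$\Gamma$ is determined up to isomorphism by $p$.**

An automorphism that fixes $B$ pointwise also fixes the antipodes of its vertices, and so is trivial. Hence $|A_v|=|G|=p(p-1)/2$, and
$$|A|=(2p+2)\cdot\frac{p(p-1)}2=p(p^2-1).\tag{5}$$

### Step 3. Existence and the automorphism group

Let $p\equiv1\pmod4$. For a nonzero vector $\mathbf x\in\mathbb F_p^2$, put $[\mathbf x]=\{q\mathbf x:q\in Q\}$. Let $T$ be the graph on these $(p^2-1)/|Q|=2p+2$ classes in which
$$[\mathbf x]\sim[\mathbf y]\iff\det(\mathbf x,\mathbf y)\in Q.$$
This relation is well defined, and it is symmetric because $-1\in Q$.

The group $M=\mathrm{SL}(2,p)\times\mathbb F_p^*$ acts transitively on the vertices by
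$$(g,\lambda):[\mathbf x]\mapsto[\lambda g\mathbf x].$$
It acts by automorphisms, since $\lambda g$ multiplies determinants by $\lambda^2$. Every matrix with determinant in $Q$ has the form $\lambda g$.

The neighbours of $[(1,0)]$ are the $p$ vertices $[(x,1)]$ with $x\in\mathbb F_p$. They induce the Paley graph, because $\det((x,1),(y,1))=x-y$. For $h\in Q$ and $t\in\mathbb F_p$, the matrix
$$\begin{pmatrix}h&t\\0&1\end{pmatrix}$$
fixes $[(1,0)]$ and acts on its neighbours as $x\mapsto hx+t$. These maps are transitive on $\mathbb F_p$, and on the ordered pairs whose difference is a nonsquare. Hence $M$ is transitive on the arcs and on the 2-geodesics of $T$.

Each component of $T$ contains both a triangle and a 2-geodesic. It is therefore a connected graph of valency $p$ that is 2-geodesic transitive but not 2-arc transitive. By Step 2 it has $2p+2$ vertices, so it is all of $T$. This proves existence, and by uniqueness every graph $\Gamma$ as in the Theorem is isomorphic to $T$.

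Finally, $(g,\lambda)$ acts trivially on $T$ if and only if every nonzero vector is an eigenvector of $\lambda g$ with eigenvalue in $Q$. This means that $\lambda g=qI$ for some $q\in Q$. Since $\det g=1$ and $-1\in Q$, it is equivalent to $g=\pm I$ and $\lambda\in Q$. So $\operatorname{Aut}T$ contains
$$M/(\{\pm I\}\times Q)\cong\mathrm{PSL}(2,p)\times Z_2.$$
This group has order $p(p^2-1)$, and by (5) it is the full automorphism group. ∎

## References

The references are for credit and comparison. The proof does not depend on them.

1. B. Alspach, Point-symmetric graphs and digraphs of prime order and transitive permutation groups of prime degree, *J. Combin. Theory Ser. B* 15 (1973), 12–17.
2. A. E. Brouwer, A. M. Cohen and A. Neumaier, *Distance-Regular Graphs*, Springer, 1989.
3. A. E. Brouwer and H. Van Maldeghem, *Strongly Regular Graphs*, Cambridge University Press, 2022, p. 19.
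4. D. E. Taylor, Two-graphs and doubly transitive groups, *J. Combin. Theory Ser. A* 61 (1992), 113–122.
5. A. Devillers, W. Jin, C. H. Li and C. E. Praeger, On distance, geodesic and arc transitivity of graphs, arXiv:1110.2235 (2011).
6. A. Devillers, W. Jin, C. H. Li and C. E. Praeger, Finite 2-geodesic transitive graphs of prime valency, *J. Graph Theory* 80 (2015), 18–27; arXiv:1504.04422.
7. C. D. Godsil, R. A. Liebler and C. E. Praeger, Antipodal distance transitive covers of complete graphs, *European J. Combin.* 19 (1998), 455–478.
8. W. Jin, J. H. Koolen and C. Lv, Comparing classes of highly symmetric graphs: From 2-arc-transitive to 2-distance-transitive, arXiv:2508.02010 (2025).
9. C. H. Li, Finite CI-groups are soluble, *Bull. London Math. Soc.* 31 (1999), 419–423.
10. P. Müller, Permutation groups of prime degree, a quick proof of Burnside's theorem, *Arch. Math.* 85 (2005), 15–17; arXiv:math/0310200.
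11. X. Zhang, X. Wang and J.-J. Huang, On the classification of 2-distance-primitive graphs of small valency, arXiv:2611.07733 (2026).
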